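\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\RR{{\mathcal R}}
\newcommand\U{{\mathcal U}}
\newcommand\g{{\mathfrak g}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title[Invariant cocycles and singular vectors]
{Invariant cocycles on the duals of $q$-deformations via singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset that symmetric
invariant $2$-cocycles on the dual of $G_q$ are coboundaries of central
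elements, for all $q\in\C^*$ other than nontrivial roots of unity. The proof
is an induction on the weight of a singular vector in a tensor product of two
simple modules, and it uses only complete reducibility and the basic
properties of highest weight modules. As applications we recover the
description of all invariant $2$-cocycles and the uniqueness of the Drinfeld
twist.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact Lie group which is semisimple and simply connected, and
let $G_q$ be its Drinfeld--Jimbo deformation, where $q\in\C^*$ is either $1$
or not a root of unity. Neshveyev and Tuset \cite[Theorem~2.1]{NT1} proved
that every symmetric invariant $2$-cocycle $\E$ on the dual of $G_q$ has the
form $(c\otimes c)\Dhat_q(c)^{-1}$ with $c$ central. From this they deduced
that the Drinfeld twist, and with it their Dirac operator on $G_q$, is
essentially unique. In this paper we give an elementary proof of their
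theorem in the same generality, see Theorem~\ref{thmMain}.

The proof in \cite{NT1} has two parts. First $\E$ is normalized so that it is
trivial on the components of $V_\lambda\otimes V_\mu$ with highest weights
$\lambda+\mu$ and $\lambda+\mu-\alpha_i$. The second and much longer part
shows that such a cocycle equals $1$. For $G=\operatorname{SU}(2)$ this is
checked by hand, and the possibility of a direct check in general is left open
at the end of \cite[Section~2]{NT1}. Instead, following Kazhdan and
Lusztig~\cite{KL}, the forgetful functor is represented by a sum of inverse
limits of modules. This object is given a comonoid structure and a second
action of $U_q\g$, and $\E$ is shown to act on it compatibly with both.

\smallskip

The same construction underlies the computation of the whole invariant second
cohomology in \cite{NT2}, see also \cite[Chapter~3]{NT4}, and we know of no
earlier proof for general $G$ and $q$ that avoids it. For $q=1$ and unitary
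cocycles one can use Wassermann's theory of ergodic actions \cite{Wa,NT3}, and
in the formal setting there is a cohomological argument in the style of
Drinfeld \cite[Appendix~B]{NT1}. Analogous questions at roots of unity are
studied by Davydov, Etingof and Nikshych \cite{DEN}.

\smallskip

Our argument is a direct check. Take a singular vector
$u\in V_\lambda\otimes V_\mu$ of weight $\lambda+\mu-\beta$, tensor it with a
highest weight vector of a third module $V_\eta$, and project the last two
factors onto $V_{\mu+\eta-\alpha_i}$. The result is again a singular vector in
a product of two simple modules, with $\beta$ replaced by $\beta-\alpha_i$. By
the cocycle identity this operation commutes with $\E$ up to a scalar. For
$\beta\ne0$ these operations have no common kernel. So $\E$ can be computed by
induction on the height of $\beta$.

The idea of looking at the highest and next to highest components, and the
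normalization in Lemma~\ref{lNorm}, are taken from \cite{NT1}. The fact behind
Lemma~\ref{lDetect}, that the second legs of a singular vector span a space
stable under the raising operators, is familiar from the description of tensor
product multiplicities by Parthasarathy, Ranga Rao and
Varadarajan~\cite{PRV}. What we add is the induction. It replaces the comonoid,
and its first step replaces the explicit relations between intertwiners used
in \cite[Lemma~2.3]{NT1}. No result of \cite{NT1} or \cite{NT2} is assumed.

\smallskip

Section~\ref{sCocycles} contains the definitions. In Section~\ref{sMain} we
state the theorem and normalize the cocycle on the highest components. The
operations on singular vectors are constructed in Section~\ref{sSingular}. In
Section~\ref{sProof} we carry out the induction, and then note what it gives
for cocycles that are not symmetric. Section~\ref{sTwist} recalls how
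uniqueness of the Drinfeld twist follows.

\bigskip

\section{Invariant cocycles}\label{sCocycles}

Consider a discrete bialgebra $(A,\Delta)$, with
$A=\bigoplus_\lambda\End(V_\lambda)$, and the multiplier algebras
$M(A)=\prod_\lambda\End(V_\lambda)$ and
$M(A\otimes A)=\prod_{\lambda,\mu}\End(V_\lambda\otimes V_\mu)$. A
{\bf $2$-cocycle} is an invertible element $\E\in M(A\otimes A)$ such that
\begin{equation}\label{eCocycle}
(\E\otimes1)(\Delta\otimes\iota)(\E)=(1\otimes\E)(\iota\otimes\Delta)(\E).
\end{equation}
It is {\bf invariant} if it commutes with $\Delta(A)$. When $A$ has an
$R$-matrix $\RR$, it is {\bf symmetric} if $\RR\E=\E_{21}\RR$.

An invertible central element $c\in M(A)$ is the same thing as a family of
numbers $c(\lambda)\in\C^*$. Its {\bf coboundary} is
$\partial c=(c\otimes c)\Delta(c)^{-1}$, so
\begin{equation}\label{eCoboundary}
\partial c=c(\lambda)c(\mu)c(\nu)^{-1}\quad
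\text{on every copy of }V_\nu\text{ in }V_\lambda\otimes V_\mu.
\end{equation}
In particular, $\partial(cc')=\partial c\,\partial c'$. If $\E$ is an invariant
$2$-cocycle, then so is $\E\,\partial c$, because this change multiplies both
sides of \eqref{eCocycle} by
$(c\otimes c\otimes c)(\Delta\otimes\iota)\Delta(c^{-1})$.

\smallskip

We will work with the operators $\E_{U,V}$ by which $\E$ acts on tensor
products of finite dimensional modules, dropping the indices when they are
clear. They are natural, meaning that
$(f\otimes g)\E_{U,V}=\E_{U',V'}(f\otimes g)$ for all morphisms
$f\colon U\to U'$ and $g\colon V\to V'$. Identity \eqref{eCocycle} becomes
\begin{equation}\label{eCocycleMod}
(\E_{U,V}\otimes\iota)\,\E_{U\otimes V,W}
=(\iota\otimes\E_{V,W})\,\E_{U,V\otimes W}.
\end{equation}
Invariance says that every $\E_{U,V}$ is a morphism of modules. Symmetry says
that $\sigma\E_{U,V}=\E_{V,U}\sigma$, where the isomorphism
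$\sigma\colon U\otimes V\to V\otimes U$ is $\RR$ followed by the flip.

\bigskip

\section{Main result}\label{sMain}

Let $G$ and $q$ be as in the introduction, and write $\g$ for the complexified
Lie algebra of~$G$. We denote the simple roots by $\alpha_i$, the fundamental
weights by $\omega_i$, the weight and root lattices by $P$ and $Q$, and the
monoids generated by the $\omega_i$ and by the $\alpha_i$ by $P_+$ and $Q_+$.
We write $\lambda=\sum_i\lambda(i)\omega_i$ for $\lambda\in P$. The height of
$\sum_in_i\alpha_i\in Q_+$ is $\sum_in_i$.

On the standard generators $E_i,F_i,K_i^{\pm1}$ of $U_q\g$ the coproduct is
given by $\Dhat_q(K_i)=K_i\otimes K_i$ and
$$
\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Dhat_q(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
$$
All modules will be finite dimensional and admissible. Thus they are direct
sums of weight spaces $V(\lambda)$, $\lambda\in P$, and $K_i$ acts on
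$V(\lambda)$ by $q_i^{\lambda(i)}$, where $q_i=q^{d_i}$ and the positive
integers $d_i$ symmetrize the Cartan matrix. For $q=1$ we take $U\g$, with the
usual weight spaces and $K_i=1$; this case needs no separate treatment.

We use the following standard facts, see e.g.\ \cite[Chapters~5 and~6]{Ja}.
\begin{itemize}
\item Every module is a direct sum of simple modules $V_\mu$, $\mu\in P_+$.
\item The module $V_\mu$ is spanned by the vectors
$F_{i_1}\cdots F_{i_n}\xi_\mu$, $n\ge0$, where $\xi_\mu$ has weight $\mu$. The
vectors in $V_\mu$ killed by all the $E_i$ are exactly the multiples of
$\xi_\mu$.
\item We have $F_i\xi_\mu\ne0$ if and only if $\mu(i)\ge1$.
\end{itemize}
A weight vector killed by all the $E_i$ is called {\bf singular}. Every module
is generated by its singular vectors, and a nonzero singular vector of weight
$\nu$ is the image of $\xi_\nu$ under a morphism from $V_\nu$. The tensor
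product of two singular vectors is singular.

The algebra $A=\bigoplus_{\mu\in P_+}\End(V_\mu)$ with coproduct $\Dhat_q$ is a
discrete bialgebra, and we put $\U(G_q)=M(A)$ and
$\U(G_q\times G_q)=M(A\otimes A)$. Each $\hbar$ with $q=e^{\pi i\hbar}$
determines an $R$-matrix $\RR$. We fix any one of them; its form will play no
role.

\begin{theorem}[Neshveyev--Tuset]\label{thmMain}
Let $q\in\C^*$ be either $1$ or not a root of unity, and let
$\E\in\U(G_q\times G_q)$ be a symmetric invariant $2$-cocycle. Then
$\E=(c\otimes c)\Dhat_q(c)^{-1}$ for an invertible central element
$c\in\U(G_q)$.
\end{theorem}

For the moment let $\E$ be any invariant $2$-cocycle. The vector
$\xi_\lambda\otimes\xi_\mu$ spans a weight space of $V_\lambda\otimes V_\mu$,
so $\E$ multiplies it by a number $a(\lambda,\mu)=a_\E(\lambda,\mu)\in\C^*$. By
naturality,
\begin{equation}\label{eTop}
\E_{U,V}(u\otimes v)=a(\lambda,\mu)\,u\otimes v
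\end{equation}
for all singular vectors $u\in U$ and $v\in V$ of weights $\lambda$ and $\mu$.

If $\E$ is symmetric, then $a(\lambda,\mu)=a(\mu,\lambda)$, since $\sigma$ maps
$\xi_\lambda\otimes\xi_\mu$ to a nonzero multiple of
$\xi_\mu\otimes\xi_\lambda$. This is our only use of symmetry.

\begin{lemma}\label{lNorm}
If the function $a_\E$ is symmetric, then $a_{\E\,\partial c}=1$ for an
invertible central element $c$.
\end{lemma}

\begin{proof}
Evaluating \eqref{eCocycleMod} on $\xi_\lambda\otimes\xi_\mu\otimes\xi_\eta$
gives
$$
a(\lambda,\mu)a(\lambda+\mu,\eta)=a(\mu,\eta)a(\lambda,\mu+\eta),
$$
and in particular $a(0,\eta)=a(0,0)$. Hence the product
\begin{equation}\label{eMonoid}
(s,\lambda)(t,\mu)=(st\,a(\lambda,\mu),\lambda+\mu)
\end{equation}
makes $\C^*\times P_+$ a commutative monoid with unit $(a(0,0)^{-1},0)$. Since
$P_+$ is a free commutative monoid, the projection onto $P_+$ has a
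homomorphic section $\mu\mapsto(c(\mu),\mu)$. Then
$c(\lambda)c(\mu)a(\lambda,\mu)=c(\lambda+\mu)$, which by \eqref{eCoboundary}
is the claim.
\end{proof}

\bigskip

\section{Singular vectors in tensor products}\label{sSingular}

No cocycles appear in this section. For $\lambda,\mu\in P_+$ and $\beta\in Q$,
let $H_{\lambda,\mu}(\beta)$ be the space of singular vectors of weight
$\lambda+\mu-\beta$ in $V_\lambda\otimes V_\mu$. It is zero unless
$\beta\in Q_+$, and $H_{\lambda,\mu}(0)=\C\,\xi_\lambda\otimes\xi_\mu$.

\begin{lemma}\label{lProj}
If $\mu,\eta\in P_+$ and $\mu(i),\eta(i)\ge1$, then $V_\mu\otimes V_\eta$
contains $V_{\mu+\eta-\alpha_i}$ with multiplicity one, and the projection
$p_i\colon V_\mu\otimes V_\eta\to V_{\mu+\eta-\alpha_i}$ does not kill
$F_i\xi_\mu\otimes\xi_\eta$.
\end{lemma}

\begin{proof}
The space of vectors of weight $\mu+\eta-\alpha_i$ has basis
$F_i\xi_\mu\otimes\xi_\eta$, $\xi_\mu\otimes F_i\xi_\eta$. It meets the
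submodule $V_{\mu+\eta}$ generated by $\xi_\mu\otimes\xi_\eta$ in the line
through
$$
F_i(\xi_\mu\otimes\xi_\eta)
=q_i^{-\eta(i)}F_i\xi_\mu\otimes\xi_\eta+\xi_\mu\otimes F_i\xi_\eta.
$$
So in $(V_\mu\otimes V_\eta)/V_{\mu+\eta}$ this weight space is one-dimensional
and spanned by the image of $F_i\xi_\mu\otimes\xi_\eta$. That image is
singular, since the quotient has no higher weight.
\end{proof}

For $\lambda,\mu,\eta\in P_+$ with $\mu(i),\eta(i)\ge1$ define a linear map
$$
D_{i,\eta}\colon H_{\lambda,\mu}(\beta)\to
H_{\lambda,\mu+\eta-\alpha_i}(\beta-\alpha_i),\qquad
D_{i,\eta}u=(\iota\otimes p_i)(u\otimes\xi_\eta).
$$
It takes values in the indicated space because $u\otimes\xi_\eta$ is singular
of weight $\lambda+\mu+\eta-\beta$ and $\iota\otimes p_i$ is a morphism.

\begin{lemma}\label{lDetect}
Let $\beta\ne0$ and $0\ne u\in H_{\lambda,\mu}(\beta)$. Then there is an index
$i$ such that $\mu(i)\ge1$ and $D_{i,\eta}u\ne0$ for all $\eta\in P_+$ with
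$\eta(i)\ge1$.
\end{lemma}

\begin{proof}
Consider the space
$W=\{(f\otimes\iota)(u)\mid f\in V_\lambda^*\}\subset V_\mu$. It is spanned by
weight vectors, as $u$ is a weight vector. It is stable under every $E_j$,
since singularity of $u$ means that
$$
(1\otimes E_j)u=-(K_j^{-1}E_j\otimes1)u.
$$
It is not contained in $\C\xi_\mu$, for otherwise $u=v\otimes\xi_\mu$ with
$v\in V_\lambda$ singular, and then $\beta=0$.

Choose a nonzero $w\in W$ of weight $\mu-\gamma$, with $\gamma\ne0$ of the
smallest possible height. As $w\notin\C\xi_\mu$, we have $E_iw\ne0$ for some
$i$. Since $E_iw\in W$, minimality forces $\gamma=\alpha_i$. Thus $w$ is a
multiple of $F_i\xi_\mu$. It follows that $\mu(i)\ge1$ and that
$F_i\xi_\mu=(f\otimes\iota)(u)$ for some $f$. By Lemma~\ref{lProj},
\[
(f\otimes\iota)(D_{i,\eta}u)=p_i(F_i\xi_\mu\otimes\xi_\eta)\ne0.\qedhere
\]
\end{proof}

\bigskip

\section{Proof of the main theorem}\label{sProof}

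Let $\E$ be an invariant $2$-cocycle. If $\mu(i),\eta(i)\ge1$, then by
Lemma~\ref{lProj} it acts on the component $V_{\mu+\eta-\alpha_i}$ of
$V_\mu\otimes V_\eta$ by a number $b_i(\mu,\eta)\in\C^*$, and
$p_i\E=b_i(\mu,\eta)p_i$.

\begin{lemma}\label{lCommute}
If $0\ne u\in H_{\lambda,\mu}(\beta)$ and $\mu(i),\eta(i)\ge1$, then
$$
a(\lambda+\mu-\beta,\eta)\,D_{i,\eta}\E u=b_i(\mu,\eta)\,\E D_{i,\eta}u.
$$
\end{lemma}

\begin{proof}
Evaluate \eqref{eCocycleMod} on
$u\otimes\xi_\eta\in V_\lambda\otimes V_\mu\otimes V_\eta$. By \eqref{eTop} we
get
$$
a(\lambda+\mu-\beta,\eta)\,\E u\otimes\xi_\eta
=(\iota\otimes\E_{V_\mu,V_\eta})\,
\E_{V_\lambda,V_\mu\otimes V_\eta}(u\otimes\xi_\eta).
$$
Now apply $\iota\otimes p_i$. On the right use that
$p_i\E_{V_\mu,V_\eta}=b_i(\mu,\eta)p_i$ and that, by naturality,
$(\iota\otimes p_i)\E_{V_\lambda,V_\mu\otimes V_\eta}
=\E_{V_\lambda,V_{\mu+\eta-\alpha_i}}(\iota\otimes p_i)$.
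\end{proof}

Suppose that $\lambda(i),\mu(i),\eta(i)\ge1$ and take a nonzero
$u\in H_{\lambda,\mu}(\alpha_i)$. The index provided by Lemma~\ref{lDetect} has
to be $i$, since $\alpha_i-\alpha_j\notin Q_+$ for $j\ne i$. So $D_{i,\eta}u$
is a nonzero multiple of $\xi_\lambda\otimes\xi_{\mu+\eta-\alpha_i}$, and
Lemma~\ref{lCommute} reads
\begin{equation}\label{eScalars}
a(\lambda+\mu-\alpha_i,\eta)\,b_i(\lambda,\mu)
=b_i(\mu,\eta)\,a(\lambda,\mu+\eta-\alpha_i).
\end{equation}

\begin{proposition}\label{pInduction}
Let $\E$ be an invariant $2$-cocycle with $a_\E=1$. Then there is a
homomorphism $\chi\colon P\to\C^*$ such that $\E$ acts on every
$H_{\lambda,\mu}(\beta)$ by the scalar $\chi(\beta)$.
\end{proposition}

\begin{proof}
Two applications of \eqref{eScalars} give
$b_i(\lambda,\mu)=b_i(\mu,\omega_i)=b_i(\omega_i,\omega_i)$, so $b_i$ is a
constant. Define $\chi$ on $Q$ by $\chi(\alpha_i)=b_i$, and extend it to $P$
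using divisibility of $\C^*$.

We argue by induction on the height of $\beta\in Q_+$, for all $\lambda$ and
$\mu$ at once. The case $\beta=0$ is the assumption $a_\E=1$. Let $\beta\ne0$
and $u\in H_{\lambda,\mu}(\beta)$. Whenever $\mu(i),\eta(i)\ge1$,
Lemma~\ref{lCommute} gives
$$
D_{i,\eta}\big(\E u-\chi(\beta)u\big)
=\chi(\alpha_i)\big(\E-\chi(\beta-\alpha_i)\big)D_{i,\eta}u.
$$
The right hand side vanishes, by the inductive hypothesis if
$\beta-\alpha_i\in Q_+$, and because $D_{i,\eta}u=0$ otherwise. Hence
$\E u-\chi(\beta)u=0$ by Lemma~\ref{lDetect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The function $a_\E$ is symmetric, so by Lemma~\ref{lNorm} there is a central
$c$ such that Proposition~\ref{pInduction} applies to $\E\,\partial c$. Regard
the restriction to $P_+$ of the resulting homomorphism $\chi$ as a central
element of $\U(G_q)$. By \eqref{eCoboundary}, $\partial\chi$ also acts on
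$H_{\lambda,\mu}(\beta)$ by
$\chi(\lambda)\chi(\mu)\chi(\lambda+\mu-\beta)^{-1}=\chi(\beta)$. Morphisms
which agree on singular vectors are equal, so $\E\,\partial c=\partial\chi$,
that is, $\E=\partial(\chi c^{-1})$.
\end{proof}

The rest of the paper is devoted to consequences. The first is
\cite[Corollary~4.6]{NT1}.

\begin{corollary}
The element $c$ in Theorem~\ref{thmMain} is unique up to multiplication by a
character of $P/Q$.
\end{corollary}

\begin{proof}
Suppose $c$ is central and $\partial c=1$. Taking $\nu=\lambda+\mu$ in
\eqref{eCoboundary}, we see that $c$ extends to a homomorphism $P\to\C^*$.
Taking $\lambda=\mu=\omega_i$ and $\nu=2\omega_i-\alpha_i$, we get
$c(\alpha_i)=1$. Conversely, \eqref{eCoboundary} shows that characters of $P/Q$
have trivial coboundary.
\end{proof}

For a bicharacter $\psi$ of $P/Q$, let $\E_\psi$ be the element acting on
$V_\lambda\otimes V_\mu$ by $\psi(\lambda,\mu)$. The next statement is the
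harder half of \cite[Theorem~1]{NT2}, which identifies the invariant second
cohomology with $H^2(P/Q;\T)$. The reduction to symmetric $a_\E$ by means of
\eqref{eScalars} is the one used there.

\begin{corollary}
Every invariant $2$-cocycle $\E\in\U(G_q\times G_q)$ equals
$\E_\psi\,\partial c$ for a bicharacter $\psi$ of $P/Q$ and an invertible
central element $c$.
\end{corollary}

\begin{proof}
The function $\kappa(\lambda,\mu)=a(\lambda,\mu)a(\mu,\lambda)^{-1}$ is the
commutation factor of the associative product \eqref{eMonoid}. It is therefore
multiplicative in each variable and extends to an alternating bicharacter
$P\times P\to\C^*$. For $\lambda=\mu=\eta$ identity \eqref{eScalars} says that
$\kappa(2\mu-\alpha_i,\mu)=1$, so $\kappa(\alpha_i,\mu)=1$. The dominant
weights with $\mu(i)\ge1$ generate $P$, hence $\kappa$ descends to $P/Q$.

Write $P/Q$ as a direct sum of cyclic groups with generators $g_k$. Define a
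bicharacter $\psi$ by $\psi(g_k,g_l)=\kappa(g_k,g_l)$ for $k<l$ and
$\psi(g_k,g_l)=1$ for $k\ge l$, so that
$\kappa(\lambda,\mu)=\psi(\lambda,\mu)\psi(\mu,\lambda)^{-1}$. Replacing $\E$
by $\E'=\E_\psi^{-1}\E$ divides both sides of the cocycle identity on
$V_\lambda\otimes V_\mu\otimes V_\eta$ by
$\psi(\lambda,\mu)\psi(\lambda,\eta)\psi(\mu,\eta)$. Thus $\E'$ is an invariant
$2$-cocycle with symmetric $a_{\E'}$. The proof of Theorem~\ref{thmMain} used
nothing more, so $\E'=\partial c$.
\end{proof}

\bigskip

\section{Uniqueness of the Drinfeld twist}\label{sTwist}

For completeness we derive the other form of the main theorem,
\cite[Theorem~5.2]{NT1}, in the same way as in that paper. Let $q>0$ and
$\hbar\in i\mathbb R$, and write $\U(G)$ and $\Dhat$ for $\U(G_1)$ and
$\Dhat_1$. Identify the algebras $\U(G_q)$ and $\U(G)$ by an isomorphism which
matches the blocks with the same highest weight. Let $t\in\g\otimes\g$ be the
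suitably normalized invariant symmetric tensor, and let $\Phi_{KZ}$ be the
corresponding Drinfeld associator. A Drinfeld twist is a counital invertible
element $\F\in\U(G\times G)$ such that
\begin{itemize}
\item[(i)] $\Dhat_q=\F\Dhat(\cdot)\F^{-1}$;
\item[(ii)] $\RR=\F_{21}q^t\F^{-1}$;
\item[(iii)] $(\F\otimes1)(\Dhat\otimes\iota)(\F)
=(1\otimes\F)(\iota\otimes\Dhat)(\F)\,\Phi_{KZ}$.
\end{itemize}

\begin{theorem}[Neshveyev--Tuset]
Any two Drinfeld twists $\F$ and $\F'$ are related by
$\F'=(c\otimes c)\F\Dhat(c)^{-1}$ with $c\in\U(G)$ central. For unitary $\F$
and $\F'$ there is a unitary such $c$.
\end{theorem}

\begin{proof}
The element $\E=\F'\F^{-1}$ commutes with the image of $\Dhat_q$ by (i), and it
satisfies $\RR\E=\E_{21}\RR$ by (ii). By (i) again, passing from $\F$ to $\F'$
multiplies the two sides of (iii) on the left by
$(\E\otimes1)(\Dhat_q\otimes\iota)(\E)$ and
$(1\otimes\E)(\iota\otimes\Dhat_q)(\E)$, respectively. These factors must
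agree, so $\E$ is a $2$-cocycle. Theorem~\ref{thmMain} now gives
$$
\F'=(c\otimes c)\Dhat_q(c)^{-1}\F=(c\otimes c)\F\Dhat(c)^{-1}.
$$
If $\E$ is unitary, its eigenvalues \eqref{eCoboundary} have modulus one. Then
$\partial|c|=1$, and $c$ can be replaced by $c|c|^{-1}$.
\end{proof}

\bigskip

\end{document}
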